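\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{{\cal T}}
\newcommand{\RR}{{\cal R}}
\newcommand{\FF}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bc}{{\bf c}}
\newcommand{\ind}{{\bf 1}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\un{\underline}
\def\cq{$\hfill\square$\medskip}
\def\proof{\noindent{\bf Proof. }}
\def\rem{\noindent{\bf Remark. }}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Self-similar fragmentations derived from inhomogeneous continuum random trees: classification and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miermont proved that removing each node of the stable tree at a rate equal to its width gives a self-similar fragmentation, and that the same law is obtained by deleting jumps from a stable excursion. We turn the first result into a characterization and the second into an almost sure identity. Take any inhomogeneous continuum random tree with random parameters, and cut its nodes and its skeleton according to any schedule that does not look at the shape of the tree. The masses of the pieces form a non-trivial self-similar fragmentation only in the cases of Aldous--Pitman and Miermont. For every schedule that eventually shatters the tree, we construct from the cut tree an excursion whose successive decompositions are the pieces. This extends the Brownian coupling of Kortchemski and Th\'evenin.
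\end{abstract}

\noindent{\bf A.M.S. Classification. }60J25, 60G09, 60G52.

\section{Introduction}\label{intro}

This paper determines which continuum random trees in a large class, and which ways of cutting them, produce a self-similar fragmentation. Two examples are classical. Aldous and Pitman \cite{AP98} cut the Brownian tree at the points of a Poisson rain on its skeleton. Miermont \cite{M05} took the stable tree with index $\alpha\in(1,2)$ and removed each of its hubs (branchpoints of infinite degree) at a rate equal to the width of the hub. In both cases the ranked masses of the pieces form a process with values in
$$S=\Big\{\bs=(s_1,s_2,\ldots):s_1\geq s_2\geq\cdots\geq0,\ \sum_i s_i\leq1\Big\}$$
that has the following property, introduced by Bertoin \cite{B02}.

\begin{defn}
Let $F$ be an $S$-valued Markov process, continuous in probability and started at $(1,0,\ldots)$. It is a {\em self-similar fragmentation} with index $\beta\in\R$ if, given $F(t)=\bs$, the state $F(t+t')$ is distributed as the ranked union of the sequences $s_iF^{(i)}(s_i^{\beta}t')$, for independent copies $F^{(i)}$ of $F$.
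\end{defn}

The law of such a process is determined by its index, an erosion coefficient and a dislocation measure $\nu$: a fragment of mass $x$ splits into $x\bs$ at rate $x^{\beta}\nu(\d\bs)$, see \cite{Be02,B02,B06}. The Aldous--Pitman fragmentation has characteristics $(1/2,0,\nu_{\rm AP})$ for a binary measure $\nu_{\rm AP}$ \cite{B02}. Theorem 1 of \cite{M05} states that Miermont's fragmentation $F^+$ has characteristics $(1/\alpha,0,\nu_{\alpha})$, where
$$\nu_{\alpha}(G)=\frac{\alpha^2\Gamma(2-1/\alpha)}{\Gamma(2-\alpha)}\,E\big[T_1G(T_1^{-1}\Delta T_{[0,1]})\big]$$
and $\Delta T_{[0,1]}$ denotes the ranked jumps on $[0,1]$ of a subordinator $T$ with Laplace exponent $\lambda^{1/\alpha}$. These constructions were later carried over to L\'evy trees by Abraham and Delmas \cite{AD08} and Voisin \cite{V11}, and to inhomogeneous continuum random trees (ICRT) by Aldous and Pitman \cite{AP00} and Broutin and Wang \cite{BW17}. We ask whether any other tree of this kind, or any other cutting rule, is self-similar.

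A {\em parameter} is a sequence $\theta=(\theta_0,\theta_1,\ldots)$ of non-negative numbers such that
$$\theta_1\geq\theta_2\geq\cdots,\qquad\|\theta\|^2=\sum_{i\geq0}\theta_i^2<\infty,\qquad\theta_0>0\ \mbox{ or }\ \sum_{i\geq1}\theta_i=\infty.$$
Indices $i\geq1$ with $\theta_i=0$ are ignored throughout. The ICRT with parameter $\theta$, recalled in Sect.~\ref{facts}, is a rooted real tree $\TT$ with a length measure $\ell$, a mass measure $\mu$, and hubs $b_i$ with widths $\theta_i$, $i\geq1$. The Brownian tree has parameter $(1,0,\ldots)$. The stable tree is the ICRT whose widths are the jumps of a stable excursion (Wang \cite{W22}). More generally, ICRTs with random parameters include the scaling limits of trees with prescribed degrees, and the L\'evy trees that arise from Galton--Watson trees (Blanc-Renaudie \cite{BR21}).

\begin{defn}
A {\em schedule} for $\theta$ consists of a continuous non-decreasing function $h$ on $\R_+$ with $h(0)=0$, and of times $\tau_i\in(0,\infty]$, $i\geq1$, whose finite values are distinct, such that
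$$z_t=h(t)+\sum_{i:\tau_i\leq t}\theta_i<\infty\qquad\mbox{for all }t\geq0.$$
The hub $b_i$ is cut at time $\tau_i$, and the skeleton is cut at the atoms of a Poisson measure on $\TT\times\R_+$ with intensity $\ell\otimes\d h$. A {\em blind logging} is obtained by choosing $(\theta,h,(\tau_i))$ at random, with any joint law, and then cutting in this way an ICRT with parameter $\theta$.
\end{defn}

So the schedule may depend on all the widths, but not on the way the hubs are arranged in the tree. The conditions only say that cuts occur one at a time and do not reduce the tree to dust. Write $x\sim_t y$ if $x=y$ or no cut has fallen on the path $[[x,y]]$ by time $t$. The classes with positive mass are the {\em fragments}, and $F(t)$ is the ranked sequence of their masses. Multiplying $\theta$ and $h$ by the same positive number changes the unit of length but not the law of $F$. We call this {\em rescaling}, and allow the factor to be random.

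\begin{thm}\label{T1}
The process $F$ of a blind logging is a non-constant self-similar fragmentation if and only if, up to rescaling, one of the following holds for some constant $\kappa>0$.
\begin{itemize}
\item[{\rm (B)}] $\theta=(1,0,\ldots)$ and $h(t)=\kappa t$.
\item[{\rm (S)}] $\theta_0=0$ and $h=0$; for some $\alpha\in(1,2)$, the $\theta_i$ are the ranked jumps of the normalized excursion of the spectrally positive stable process with Laplace exponent $\lambda^{\alpha}$; and given $\theta$, the $\tau_i$ are independent exponential variables with rates $\kappa\theta_i$.
\end{itemize}
The characteristics of $F$ are $(1/2,0,\kappa\nu_{\rm AP})$ in case {\rm (B)} and $(1/\alpha,0,\kappa\nu_{\alpha})$ in case {\rm (S)}.
\end{thm}

The ``if'' part consists of the results of \cite{AP98,B02,M05} quoted above, which we use. What is new is the converse. It assumes nothing on the index, on the dislocation measure or on the law of the cutting times, and it requires self-similarity of the masses only. In particular, Miermont's rule is the only blind way of making the stable tree self-similar. Previously, this had been ruled out for cuts on the skeleton \cite{M05}. The closest characterization we know of is that of Haas, Pitman and Winkel \cite{HPW09}, who single out the stable trees among the genealogical trees of fragmentations by invariance under re-rooting.

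Some restriction on the tree is needed in Theorem \ref{T1}: cutting the segment $[0,1]$ at Poisson points gives a self-similar fragmentation with index $1$. We do not know whether arbitrary real trees, with rates depending on their shape, give further conservative examples with infinite dislocation measure.

Our second result concerns the path representation in \cite[Theorem 2]{M05}. Fix a parameter and a schedule. Let $B^{\rm br}$ be a Brownian bridge and $U_1,U_2,\ldots$ independent uniform variables, independent of it, and extend by periodicity the bridge
$$B_s=\theta_0B^{\rm br}_s+\sum_{i\geq1}\theta_i(\ind_{\{U_i\leq s\}}-s),\qquad0\leq s\leq1.$$
Let $\rho$ be the time of its minimum. The excursion $X_s=B_{\rho+s}-B_{\rho}$, $0\leq s\leq1$, jumps by $\theta_i$ at time $u_i=U_i-\rho\bmod1$. Set
$$Z^{(t)}_s=h(t)s+\sum_{i:\tau_i\leq t}\theta_i\ind_{\{u_i\leq s\}},\qquad X^{(t)}=X-Z^{(t)},\qquad\un X^{(t)}_s=\inf_{r\leq s}X^{(t)}_r.$$
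The {\em excursion intervals} at time $t$ are the components of $\{s\in(0,1):X^{(t)}_{s-}>\un X^{(t)}_s\}$. Let $F^{\natural}(t)$ be their ranked lengths.

When $z_{\infty}=\lim_{t\to\infty}z_t$ is infinite, every path of the tree is eventually cut, and we can order the tree as follows. Give independent uniform labels to the subtrees that grow from each hub. If $x$ is a strict ancestor of $y$, put $x\prec y$. If neither is an ancestor of the other, let $x\wedge y$ be their branchpoint and look at the first cut to fall strictly between $x$ and $y$. Put $x\prec y$ if this cut lies strictly between $x\wedge y$ and $y$, or if it is at $x\wedge y$ and the subtree containing $x$ has the smaller label. Finally, let
$$\varphi(y)=\mu\{x:x\prec y\}.$$

\begin{thm}\label{T2}
{\rm (i)} For every parameter and every schedule, the processes $F$ and $F^{\natural}$ have the same law.

{\rm (ii)} Suppose that $z_{\infty}=\infty$. Then $\varphi$ a.s.\ maps $\mu$ to Lebesgue measure on $[0,1]$. The pair $(X,(u_i))$ can be realized as a measurable function of the tree, its cuts and its labels, in such a way that almost surely $u_i=\varphi(b_i)$ for all $i$ and, for all $t\geq0$, the fragments at time $t$ are the inverse images under $\varphi$ of the excursion intervals at time $t$, up to $\mu$-null sets. If $\theta_0=0$, then
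$$X_s=\sum_{i\geq1}\theta_i(\ind_{\{\varphi(b_i)\leq s\}}-s).$$
\end{thm}

For $\theta_0>0$ the excursion is given by formula (\ref{recover}) below. In case (S), Theorem \ref{T2} makes the identity in law of \cite[Theorem 2]{M05} almost sure. When only the skeleton is cut, part (i) is known: see Bertoin \cite{B00,B01}, together with \cite{AP98,AP00}, and Berzunza Ojeda and Holmgren \cite{BH20} for the stable tree. Part (ii) was proved for the Brownian tree by Kortchemski and Th\'evenin \cite{KT23}, by means of the cut-tree. They predicted extensions to stable trees and ICRTs cut on their skeleton, which are the case $h(t)=t$, $\tau_i=\infty$ of Theorem \ref{T2}.

Both theorems rest on a finite queue with priorities. Reading a tree from a queue goes back to Le Gall and Le Jan \cite{LL98}, and reading a ${\bf p}$-tree from uniform arrival times to Aldous, Miermont and Pitman \cite{AMP04}. Our service order is a version for nodes of the Prim order of Broutin and Marckert \cite{BM16}. The algebra in Sect.~\ref{algebra} is in the spirit of the classifications of Gibbs partitions in \cite{GP06,MPW08}.

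Sect.~\ref{facts} collects what we need on ICRTs and bridges. The queue is studied in Sect.~\ref{queue}. Theorem \ref{T1} is proved in Sect.~\ref{studyF} and Theorem \ref{T2} in Sect.~\ref{studyFnat}, which does not use Sect.~\ref{studyF}. The parameter and the schedule are deterministic, except in Sects.~\ref{algebra} and \ref{proofT1}.

\section{Some facts about trees and bridges}\label{facts}

\subsection{The line-breaking construction}

Take independent Poisson processes $\xi_{i,1}<\xi_{i,2}<\cdots$ on $\R_+$ with rates $\theta_i$, $i\geq1$, and an independent Poisson process of points $(x,y)$ in $\{0<y<x\}$ with intensity $\theta_0^2\,\d x\,\d y$. The {\em breakpoints} are the $\xi_{i,j}$ with $j\geq2$, whose {\em joinpoint} is $\xi_{i,1}$, and the coordinates $x$, whose joinpoint is $y$. List them as $\eta_1<\eta_2<\cdots$. Let $\RR_1=[0,\eta_1]$, rooted at $0$, and obtain $\RR_{n+1}$ by gluing $(\eta_n,\eta_{n+1}]$ to $\RR_n$ at the joinpoint of $\eta_n$. The ICRT $\TT$ is the completion of $\bigcup_n\RR_n$. The measure $\ell$ comes from Lebesgue measure on $\R_+$, and $b_i=\xi_{i,1}$.

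Given $\TT$, let $V_1,V_2,\ldots$ be independent with law $\mu$. By \cite{AP00,CP00}, the subtrees spanned by the root and $V_1,\ldots,V_n$, with their hubs, have the same joint law as the $\RR_n$. We identify $V_k$ with $\eta_k$ when only these subtrees matter. Let $\Pi(t)$ be the partition of $\N$ induced by the relation $V_k\sim_tV_l$. Let $\Pi_n(t)$ be its restriction to $\{1,\ldots,n\}$, and $K_n(t)$ the number of blocks of $\Pi_n(t)$. Given the cut tree, $\Pi(t)$ is Kingman's paintbox partition directed by $F(t)$.

For fixed $t$, color in red the points of $\R_+$ at which the skeleton is cut by time $t$, and all the $\xi_{i,j}$ with $\tau_i\leq t$ and $j\geq1$. The red points form a Poisson process with rate $z_t$. So each $\RR_n$ receives finitely many cuts by time $t$. If $z_{\infty}=\infty$, the set of all cuts is a.s.\ dense in $\R_+$, since either $h$ is unbounded or $\sum_{\tau_i<\infty}\theta_i=\infty$.

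\begin{lmm}\label{count}
For every $t$, almost surely, $K_n(t)/\eta_n\to z_t$ and $\sum_iF_i(t)=1$.
\end{lmm}

\proof
Remove from $\RR_n$ the cuts made by time $t$. Apart from the component of the root, there is exactly one component for each red point $x<\eta_n$, namely the one that starts just to the right of $x$. Hence $\limsup K_n(t)/\eta_n\leq z_t$. This component contains one of $V_1,\ldots,V_n$ as soon as a breakpoint occurs between $x$ and the next red point.

Fix $M>0$. We have $\theta_0>0$ or $\sum_{\tau_i>t}\theta_i=\infty$. So beyond some random point, the breakpoints contain a Poisson process with rate at least $M$ that is independent of the red points. The asymptotic proportion of red points whose component contains no $V_k$ is therefore at most $z_t/(z_t+M)$. Letting $M\to\infty$ gives the first claim. It also gives $n/\eta_n\to\infty$, so $K_n(t)/n\to0$. The singletons of $\Pi(t)$ thus have frequency $0$, which is the second claim.
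\cq

In particular, there is one fragment if $z_t=0$ and there are infinitely many if $z_t>0$. The process $F$ is c\`adl\`ag, and $F(t-)$ describes the tree cut at the times strictly before $t$.

\subsection{Bridges with exchangeable increments}\label{bridges}

The series defining $B$ converges uniformly a.s.\ (Kallenberg \cite{K73}). For $z\geq0$, the process $(B_s-zs,0\leq s\leq1)$ a.s.\ approaches its infimum at a single time, where $0$ and $1$ are identified if $z=0$ (Knight \cite{Kn96}). Moreover $B$ is a.s.\ continuous at $\rho$, because it has infinite variation (Angtuncio Hern\'andez and Uribe Bravo \cite{AU20}). In particular $\rho\neq U_i$ for all $i$. These facts hold for every parameter.

\section{A queue with priorities}\label{queue}

\subsection{The tree of the queue}

Consider a finite set of jobs $j$, with weights $w_j>0$ and distinct priorities $\tau_j>0$. Let $\Sigma=\sum_jw_j$ and $p_j=w_j/\Sigma$. Take independent uniform variables $U_j$ on $\R/\Z$. Let $\rho$ be the a.s.\ unique time at which the left limit of $\sum_jw_j(\ind_{\{U_j\leq s\}}-s)$ is minimal, and let $u_j=U_j-\rho\bmod1$, taken in $[0,1)$.

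Job $j$ arrives at time $u_j$. A server works at speed $\Sigma$, always on the job present with the highest priority, and interrupted jobs are resumed later. By the choice of $\rho$, one job arrives at time $0$ and the server is busy until time $1$. This job is the {\em root}. The {\em parent} $j^-$ of any other job $j$ is the job being served when $j$ arrives. The {\em label} $A_j$ is the fraction of $j^-$ that has been served at that time.

\begin{lmm}\label{ptree}
Each rooted tree on the set of jobs appears with probability $\prod_{j\neq{\rm root}}p_{j^-}$. The labels are independent uniform variables, independent of the tree.
\end{lmm}

\proof
Given any rooted tree and labels, run the queue and let $j$ arrive when a fraction $A_j$ of $j^-$ has been served. The server is then busy until all jobs are completed. This inverts the map $(U_j)\mapsto(\rho,\mbox{tree},\mbox{labels})$ outside null sets. The time $u_j$ is the sum of the service times received before $j$ arrives. The parent contributes $p_{j^-}A_j$. Any other job $i$ contributes $0$, $p_i$, or $p_iA_{i'}$ for a child $i'$ of $i$ that arrived before $j$. So the inverse map is piecewise affine, and its Jacobian matrix is triangular in the order of arrivals, with determinant $\prod p_{j^-}$.
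\cq

This is the law of a ${\bf p}$-tree. Equivalently, an unrooted tree has probability $\prod_jp_j^{\deg(j)-1}$, and the root is chosen independently with law $p$. Let $v_1,v_2,\ldots$ be independent uniform times in $[0,1]$, independent of the queue, and let $x_k$ be the job served at time $v_k$. The $x_k$ are independent with law $p$, and independent of the queue.

\subsection{Marked jobs}

Say that $j$ is {\em marked} at time $t$ if $\tau_j\leq t$. Let $z$ be the total weight of the marked jobs. Deleting them leaves a forest $\FF_t$, regarded as unrooted, whose trees we call {\em components}. Let
$$X^{(t)}_s=\sum_{j:\tau_j>t}w_j\ind_{\{u_j\leq s\}}-\Sigma s,\qquad\un X^{(t)}_s=0\wedge\inf_{r\leq s}X^{(t)}_r.$$
We say that points of $\R/\Z$ are {\em uniform up to rotation} if their differences are distributed as those of independent uniform points.

\begin{lmm}\label{marked}
{\rm (i)} Each component is served during exactly one excursion of $X^{(t)}$ above $\un X^{(t)}$, and each excursion serves exactly one component.

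{\rm (ii)} Suppose that the job $o$ of lowest priority on the path between $j$ and $j'$ is neither $j$ nor $j'$. Then one of $j,j'$ is completed before the other starts. The first one is $j$ if and only if $o$ lies strictly between $j\wedge j'$ and $j'$, or $o=j\wedge j'$ and the child of $o$ leading to $j$ has a smaller label than the one leading to $j'$.

{\rm (iii)} If $z>0$ then, given $\FF_t$, the values of $-\un X^{(t)}/z$ on the excursions are uniform up to rotation modulo $1$.

{\rm (iv)} Let $o$ be a job with priority $t$, and $\eps=w_o/z$. Given $\FF_t$, with $k$ components, the set of components adjacent to $o$ equals $\CC$ with probability
$$m\,\eps^{|\CC|-1}(1-\eps)^{k-|\CC|},\qquad\mbox{where }m=p_o+\sum_{C\in\CC}p(C).$$
\end{lmm}

\proof
Unmarked jobs have priority over marked ones. So $X^{(t)}-\un X^{(t)}$ is the unmarked work present, and $-\un X^{(t)}$ is the marked work done. A busy period of unmarked jobs begins with the root or with a child of a marked job. It consists of the descendants of that job which are reached through unmarked jobs. This is (i).

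For (ii), consider the component that contains $j$ and $j'$ just before $o$ is marked. During its busy period, $o$ is served only when no other job of the component is present. Hence the jobs that do not descend from $o$ are completed before $o$ starts. The subtrees above $o$ are then served one after another, in the order of the labels.

Now run the queue periodically. The service of the unmarked jobs, and the amount of marked work done in any time interval, depend on the marked jobs only through $z$. For (iii) and for the law of $\FF_t$, we may therefore merge all marked jobs into one job $*$ of weight $z$ and lowest priority. The values in (iii) are then the labels of the children of $*$, together with $0$ if $*$ is not the root. So (iii) follows from Lemma \ref{ptree}.

In the merged tree, $*$ is joined to one job of each component. Summing over these jobs, we find that $\FF_t$ equals a given forest with components $C_1,\ldots,C_k$ with probability
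\begin{equation}\label{forest}
q^{k-1}\prod_{r=1}^kp(C_r)\prod_{j\ {\rm unmarked}}p_j^{\deg(j)-1},\qquad q=z/\Sigma,
\end{equation}
where degrees are counted in the forest. This remains true for $q=0$, with $0^0=1$. Apply it to the forest just before time $t$, which is obtained from $\FF_t$ by joining $o$ to one job in each $C\in\CC$. Summing over these jobs and dividing by (\ref{forest}) gives $m\,p_o^{|\CC|-1}(q-p_o)^{k-|\CC|}/q^{k-1}$. This is (iv), since $\eps=p_o/q$.
\cq

\subsection{Approximating the continuum tree}

Fix a parameter, a schedule and a horizon $t_0$. The queue $Q_N$ has three types of jobs:
\begin{itemize}
\item[(a)] the jobs $i\leq N$, with weight $\theta_i$, and with priority $\tau_i$ if $\tau_i\leq t_0$;
\item[(b)] $N$ jobs with weight $\theta_0/\sqrt N$;
\item[(c)] $N$ jobs with weight $h(t_0)/N$, whose priorities $t_r^N<t_0$ differ from all the $\tau_i$ and satisfy $(r-1)/N<h(t^N_r)/h(t_0)<r/N$.
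\end{itemize}
Jobs of weight zero are omitted. The priorities left unspecified are arbitrary distinct numbers larger than $t_0$. The marked weight $z^N_t$ converges to $z_t$ uniformly on $[0,t_0]$. Let $\Pi^N(t)$ be the partition of $\N$ in which $k\neq l$ are equivalent when $x_k$ and $x_l$ lie in the same component of $\FF_t$.

\begin{lmm}\label{approx}
Fix $n$. The labeled trees of the $Q_N$, with their samples $x_k$, can be coupled with the cut ICRT so that the following holds with probability tending to $1$.

The subtree spanned by the root, $x_1,\ldots,x_n$ and the jobs $i\leq n$ of type {\rm (a)} has the same shape as the subtree of $\TT$ spanned by the root, $V_1,\ldots,V_n$ and the hubs $b_i$, $i\leq n$. The jobs marked by time $t_0$ on the first subtree correspond to the cuts made by time $t_0$ on the second, in the same positions relative to each other and to the branchpoints. A cut hub $b_i$ corresponds to job $i$, with the same labels on its subtrees. A cut on the skeleton corresponds to a job of type {\rm (c)}, whose priority converges to the time of that cut. The root, the $x_k$ and the parents of the jobs $i\leq n$ are neither marked nor branchpoints.
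\end{lmm}

\proof
We use the following theorem of Camarri and Pitman \cite{CP00}. In an i.i.d.\ sequence with law $p$, make each new value a child of the preceding term. This gives a ${\bf p}$-tree rooted at the first term, and the terms that immediately precede the successive repeats are i.i.d.\ with law $p$, independently of the tree.

Generate the sequence by giving each job a Poisson process on $\R_+$ with rate $w_j$, and use the processes $(\xi_{i,j})_{j\geq1}$ for type (a). Place each job at its first point. The tree is then obtained by breaking the line at each repeat and gluing the next segment to the job that is repeated. The sample $x_k$ is the last job before the $k$-th repeat.

Work on an interval $[0,r]$, with $r$ so large that it contains the relevant subtree of $\TT$ with probability close to $1$. On this interval, as $N\to\infty$:
\begin{itemize}
\item The probability that a hub $i>N$ has two points, or has one point and $\tau_i\leq t_0$, is at most $r^2\sum_{i>N}\theta_i^2+r\sum_{i>N,\tau_i\leq t_0}\theta_i$, which tends to $0$.
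\item For type (b), the pairs (second point, first point) converge in law to a Poisson process with intensity $\theta_0^2\,\d x\,\d y$. Some job has three points with probability $O(N^{-1/2})$.
\item For type (c), the pairs (first point, priority) converge in law to a Poisson process with intensity $\d x\,\d h(t)$. Some job has two points with probability $O(N^{-1})$.
\item The jobs that are unmarked at time $t_0$ and have a single point become dense, because $\theta_0>0$ or $\sum_{\tau_i>t_0}\theta_i=\infty$.
\end{itemize}
By Skorokhod's representation theorem, we may assume that the two point processes converge a.s.\ to those used to build and to cut $\TT$. Their limiting points are distinct from each other and from the $\xi_{i,j}$, so the relative positions eventually agree. The labels are i.i.d.\ uniform in both models and can be taken equal. The last assertion follows from the last item.
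\cq

\section{Study of $F$}\label{studyF}

\subsection{A symmetry of the splitting rates}

For real numbers $c_r\geq1$, let
$$e_t(c_0,\ldots,c_l)=E\Big[\sum\prod_{r=0}^lF_{i_r}(t)^{c_r}\Big],$$
where the sum is over distinct indices $i_0,\ldots,i_l$. For integers, this is the probability that $\Pi_n(t)$ equals a given partition with these block sizes.

When a cut falls at time $t$, let $m_t$ be the mass of the fragment that it hits. For an interval $I$, an integer $l\geq2$ and integers $n_0,\ldots,n_l\geq3$, define
$$J_I(n_0;n_1,\ldots,n_l)=E\Big[\sum_{t\in I}\frac1{m_t}\sum\prod_{r=0}^l\mu(C_r)^{n_r}\Big].$$
The first sum is over the cuts that hit a fragment. In the second, $C_0$ runs over the fragments that are not hit, and $C_1,\ldots,C_l$ over distinct pieces of the one that is hit.

\begin{prp}\label{sym}
Let $I=(t_1,t_2]$ and $\eps_t=(z_t-z_{t-})/z_t$. If $z_{t_1}>0$, then
\begin{equation}\label{reverse}
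J_I(n_0;n_1,\ldots,n_l)=\int_I\eps_t^{\,l-2}(1-\eps_t)\,e_t(n_0,\ldots,n_l)\,\frac{\d z_t}{z_t},
\end{equation}
with $0^0=1$. For all $0\leq t_1<t_2$, the function $J_I$ is symmetric in its $l+1$ arguments.
\end{prp}

When $z$ is continuous, (\ref{reverse}) reflects the fact that, backwards in time, fragments merge as in the additive coalescent. The proposition says that the same symmetry survives when hubs are removed.

\medskip\proof
Let $n=\sum n_r$. Let $\pi$ be a partition of $\{1,\ldots,n\}$ with blocks $\pi_0,\ldots,\pi_l$ of sizes $n_0,\ldots,n_l$, and let $\pi^-$ be obtained by merging $\pi_1,\ldots,\pi_l$. Let ${\cal E}$ be the event that $\Pi_n$ jumps from $\pi^-$ to $\pi$ during $I$. On ${\cal E}$, let $m$ be the mass of the fragment hit at that time. Then $J_I=E[\ind_{\cal E}/m]$.

Define ${\cal E}^N$ and $m^N$ in the same way for $Q_N$ with $t_0=t_2$, requiring also that $x_1,\ldots,x_n$ are unmarked just after the jump. In Lemma \ref{marked}(iv), the factor $1/m^N$ cancels the factor $m$. Summing over the sets $\CC$ that contain $l$ given components and avoid another one then gives $\eps^{l-1}(1-\eps)$. Therefore
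\begin{equation}\label{revN}
E[\ind_{{\cal E}^N}/m^N]=\sum_{o:\tau_o\in I}\eps_o^{\,l-1}(1-\eps_o)\,e^N_{\tau_o},\qquad\eps_o=w_o/z^N_{\tau_o},
\end{equation}
where $e^N_t$ is the probability that $\Pi^N_n(t)=\pi$ and $x_1,\ldots,x_n$ are unmarked.

For an integer $k\geq0$, the moment $E[\ind_{{\cal E}^N}(m^N)^k]$ is the probability that ${\cal E}^N$ holds and that $x_{n+1},\ldots,x_{n+k}$ belong to the component that is hit. By Lemma \ref{approx}, it converges to $E[\ind_{\cal E}m^k]$. Moreover $E[\ind_{{\cal E}^N}(m^N)^{-2}]\leq1$. Indeed the piece $C_1$ has mass at most $m^N$, so this expectation is bounded by the probability of the event ${\cal E}^N$ defined with $n_1-2$ in place of $n_1$. By uniform integrability, the left side of (\ref{revN}) converges to $J_I$.

Lemma \ref{approx} and the continuity of $h$ also show that $e^N_t\to e_t(n_0,\ldots,n_l)$ uniformly on $I$. On the right side of (\ref{revN}), the terms of type (a) converge to the atomic part of the integral in (\ref{reverse}), by dominated convergence. The terms of type (c) converge to $\ind_{\{l=2\}}\int_Ie_t\,\d h(t)/z_t$, since $t\mapsto e_t/z_t$ is c\`adl\`ag. This proves (\ref{reverse}), whose right side is symmetric.

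In general, let $t_*=\inf\{t:z_t>0\}$. There is no cut before $t_*$, and a cut at time $t_*$ hits the only fragment, so it does not contribute to $J_I$. The symmetry for any $I$ follows by monotone convergence.
\cq

\subsection{Index and dislocation measure}\label{algebra}

We now let the parameter and the schedule be random, and include them in the expectations that define $e_t$ and $J_I$. The symmetry of $J_I$ is preserved. Assume that $F$ is a non-constant self-similar fragmentation with index $\beta$ and dislocation measure $\nu$.

By Lemma \ref{count}, no mass is lost. Hence there is no erosion, $\sum_is_i=1$ for $\nu$-a.e.\ $\bs$, and $\beta\geq0$: in any other case the tagged fragment reaches $0$ in finite time with positive probability \cite{B02,B06}. Also $\nu\neq0$. Put $\gamma=1-\beta$. For $l\geq2$ and $\bc=(c_1,\ldots,c_l)\in[1,\infty)^l$, write $|\bc|=\sum c_r$ and
$$f(\bc)=\int_S\nu(\d\bs)\sum\prod_{r=1}^ls_{i_r}^{c_r},$$
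with a sum over distinct indices. This is at most $f(1,1)<\infty$. It is positive when $l=2$, and so is $e_t(a,b)$ for $t>0$. Conservation of mass gives the addition rule
\begin{equation}\label{add}
f(\bc)=\sum_{r=1}^lf(c_1,\ldots,c_r+1,\ldots,c_l)+f(c_1,\ldots,c_l,1).
\end{equation}

\begin{lmm}\label{star}
For $t>0$ and $l\geq2$, the product $e_t(c_0,|\bc|-\gamma)f(\bc)$ is a symmetric function of $(c_0,c_1,\ldots,c_l)\in[1,\infty)^{l+1}$.
\end{lmm}

\proof
Each cut splits at most one fragment. Its mass and the masses of its pieces can be read from $(F(t-),F(t))$. As a fragment of mass $x$ splits at rate $x^{\beta}\nu$, the compensation formula gives, for integers $c_r\geq3$,
$$J_I(c_0;\bc)=f(\bc)\int_Ie_t(c_0,|\bc|+\beta-1)\,\d t.$$
The integrand is continuous in $t$, because $F$ is conservative and continuous in probability. So Proposition \ref{sym} gives the claim for integers at least $3$. The product is bounded and holomorphic in each variable on the half-plane $\Re c_r>1$, and continuous up to the boundary. Carlson's theorem, applied to one variable at a time, extends the symmetry to all $c_r\geq1$.
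\cq

\begin{lmm}\label{gibbs}
There is $\sigma\in[\gamma,1)$ such that, with $G(x)=\Gamma(x-\sigma)$, the following holds.

{\rm (i)} For $t>0$ and $x,y\geq1$, the ratio $e_t(x,y)/(G(x)G(y))$ takes the same value at $(x+1,y)$ and at $(x,y+1)$.

{\rm (ii)} There are constants $d_l$, with $d_2>0$, such that $f(\bc)=d_l\prod_rG(c_r)/G(|\bc|-\gamma)$ for all positive integers $c_1,\ldots,c_l$.
\end{lmm}

\proof
Fix $t>0$ and let $H(a,b,c)=e_t(a,b+c-\gamma)f(b,c)$, which is positive and symmetric. Put
$$D(b,c)=\frac{f(b+1,c)}{f(b,c+1)}=\frac{H(a,b+1,c)}{H(a,b,c+1)}.$$
By symmetry, $H(a+1,b,c)/H(a,b+1,c)=D(a,b)$ and $H(a+1,b,c)/H(a,b,c+1)=D(a,c)$. So $D(a,b)D(b,c)=D(a,c)$. Hence $D(a,b)=R(a)/R(b)$ for a positive continuous function $R$, defined up to a factor and independent of $t$. The function
$$Q(b,c)=\frac{f(b+1,c)}{R(b)}=\frac{f(b,c+1)}{R(c)}$$
is symmetric.

Exchange $a$ and $b$ in Lemma \ref{star}, first at $(a,b,c,1)$ and then at $(a,b,c+1)$. The same values of $e_t$ appear in both identities. Dividing one by the other shows that $f(b,c,1)/f(b,c+1)$ does not depend on $b$. So $f(b,c,1)/Q(b,c)$ is symmetric and independent of $b$, and thus equals a constant $\omega\geq0$. The addition rule (\ref{add}) becomes
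$$f(b,c)=\big(R(b)+R(c)+\omega\big)\,Q(b,c).$$
Substituting this in $H(a+1,b,c)=D(a,b)H(a,b+1,c)$, we get
\begin{equation}\label{dagger}
\big(R(b)+R(c)+\omega\big)\,e_t(a+1,y)=R(a)\,e_t(a,y+1),\qquad y=b+c-\gamma.
\end{equation}
Take $a=y$, which is allowed as $y\geq1+\beta$. Since $e_t$ is symmetric,
$$R(b)+R(c)+\omega=R(b+c-\gamma)\qquad\mbox{for all }b,c\geq1.$$
So $R$ is affine. It is not constant, because $R>0$ and $\omega\geq0$. After normalization, $R(x)=x-\sigma$ with $\sigma<1$, and then $\sigma-\gamma=\omega\geq0$. Now (\ref{dagger}) reads $(y-\sigma)e_t(a+1,y)=(a-\sigma)e_t(a,y+1)$. This extends to all $y\geq1$ by analyticity, and is (i).

By (i), for integers, $e_t(c_0,|\bc|-\gamma)/(G(c_0)G(|\bc|-\gamma))$ depends only on $c_0+|\bc|$. Lemma \ref{star} then shows that $f(\bc)G(|\bc|-\gamma)/\prod_{r\geq1}G(c_r)$ is symmetric in $(c_0,\ldots,c_l)$. It does not involve $c_0$, so it is constant. This is (ii).
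\cq

Two parameters $\beta$ and $\sigma$ remain. The next lemma removes one of them, by using the rate at which fragments are lost.

\begin{lmm}\label{index}
One has $\sigma=\beta\in[1/2,1)$, and $\nu$ is determined by $\beta$ up to a constant factor.
\end{lmm}

\proof
Let $\phi(a)=\int_S(1-\sum_is_i^a)\,\nu(\d\bs)$. For positive integers $a,b$, count the entrances of $\Pi_{a+b}$ into a given partition with block sizes $a$ and $b$, and its exits from it. The compensation formula gives
$$e_t(a,b)=\int_0^t\Big(e_r(a+b+\beta)f(a,b)-\phi(a)\,e_r(a+\beta,b)-\phi(b)\,e_r(a,b+\beta)\Big)\d r.$$
By Lemma \ref{gibbs}, both $e_t(a,b)$ and $f(a,b)$ are equal to $G(a)G(b)$ times a function of $a+b$. By Lemma \ref{gibbs}(i) and the symmetry of $e_r$,
$$\frac{e_r(a,b+\beta)}{G(a)G(b+\beta)}=\frac{e_r(a+\beta,b)}{G(a+\beta)G(b)}$$
is a positive function of $r$ and $a+b$. Divide the equation by $G(a)G(b)$. It follows that $g(a)+g(b)$ depends only on $a+b$, where $g(a)=\phi(a)G(a+\beta)/G(a)$. Since $\phi(1)=0<\phi(2)$, we obtain $g(a)=g_0(a-1)$ with $g_0>0$.

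On the other hand, $\phi(a+1)-\phi(a)=f(a,1)=d_2G(1)G(a)/G(a+\beta)$. Comparing the two expressions, we find
$$\frac{d_2G(1)}{g_0}=\frac{a(a-\sigma)}{a+\beta-\sigma}-(a-1)=1-\frac{\beta a}{a+\beta-\sigma}\qquad\mbox{for all }a\in\N.$$
Hence $\beta(\beta-\sigma)=0$. As $1-\beta\leq\sigma<1$, we have $\beta>0$. So $\sigma=\beta$ and $1/2\leq\beta<1$.

Now $f(\bc)=d_l\prod_r\Gamma(c_r-\beta)/\Gamma(|\bc|-1)$ for integers, and (\ref{add}) gives $\Gamma(1-\beta)\,d_{l+1}=(l\beta-1)\,d_l$. So the values of $f$ at integers are determined by $\beta$ and $d_2$. They determine $\nu$ by Kingman's correspondence \cite{B06}.
\cq

\subsection{Proof of Theorem \ref{T1}}\label{proofT1}

Case (B) is treated in \cite{AP98,B02}. In case (S), we have $E[z_t\,|\,\theta]\leq\kappa t\|\theta\|^2$, so the logging is well defined. Given its jumps, the stable bridge is distributed as $B$ \cite{K73}, and the normalized stable excursion is that bridge rotated at its minimum \cite{C97}. By Theorem \ref{T2}(i), $F$ thus has the law of the process $F^{\natural}$ of \cite{M05}, run at speed $\kappa$. (That process is defined with the constancy intervals of $\un X^{(t)}$. At a fixed time these are a.s.\ the excursion intervals, by the absence of ties shown in Lemma \ref{pathlim}.) Theorems 1 and 2 of \cite{M05} then give the ``if'' part.

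Conversely, suppose that $F$ is a non-constant self-similar fragmentation. The indices of the examples (B) and (S) cover $[1/2,1)$, and Lemma \ref{index} applies to these examples too. So $F$ has the same law as one of them, for a suitable $\kappa$. Call it the {\em reference} logging. It remains to recover the parameter and the schedule.

By Lemma \ref{count}, $z_t>0$ a.s.\ for all $t>0$, since this holds for the reference. Rescale both loggings so that $z_1=1$. Given $F(t)$, the variable $K_n(t)$ has mean $k_n(F(t))$, where $k_n(\bs)=\sum_i(1-(1-s_i)^n)$. Its conditional variance is at most this mean, which tends to infinity. So Lemma \ref{count} gives
$$z_t=\lim_{n\to\infty}\frac{k_n(F(t))}{k_n(F(1))}\qquad\mbox{in probability.}$$
The process $z$ therefore has the same law in both loggings. Its continuous part is $h$, and its jumps give the pairs $(\theta_i,\tau_i)$ with $\tau_i<\infty$.

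The root of a ${\bf p}$-tree is an independent sample from $p$. So by Lemma \ref{approx}, $1-e_t(2)$ is the probability that $[0,\eta_1]$ is cut by time $t$. This happens if and only if the first red point precedes every breakpoint that is not red. Thus
\begin{equation}\label{twopoint}
1-e_t(2)=E\int_0^{\infty}z_te^{-z_tr}\Psi_t(r)\,\d r,\qquad\Psi_t(r)=e^{-\theta_0^2r^2/2}\prod_{i:\tau_i>t}(1+\theta_ir)e^{-\theta_ir}.
\end{equation}

Suppose that the reference is of type (S). Then $h=0$ a.s. Let $\Psi^{\circ}_t$ be the product of the factors of $\Psi_t$ with $t<\tau_i<\infty$. It is a function of $z$, and it equals $\Psi_t$ for the reference. So (\ref{twopoint}) remains true for our logging with $\Psi^{\circ}_t$ in place of $\Psi_t$. But $\Psi_t\leq\Psi^{\circ}_t$, and the inequality is strict if $\theta_0>0$ or if some hub is never cut. These events therefore have probability $0$. The parameter and the schedule are then functions of $z$, so they have the same law as for the reference.

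Suppose that the reference is of type (B). After rescaling, it has $\theta_0=1/\kappa$ and $z_t=t$. So in our logging $h(t)=t$, no hub is cut, and $\Psi_t=\Psi$ does not depend on $t$. Inverting the Laplace transform in (\ref{twopoint}) gives $E[\Psi(r)]=e^{-r^2/2\kappa^2}$. As $r\to0$ we have $(1-\Psi(r))/r^2\to\|\theta\|^2/2$, so $E\|\theta\|^2\leq\kappa^{-2}$ by Fatou's lemma. Since $(1+x)e^{-x}>e^{-x^2/2}$ for $x>0$, Jensen's inequality yields
$$e^{-r^2/2\kappa^2}=E[\Psi(r)]\geq E\big[e^{-\|\theta\|^2r^2/2}\big]\geq e^{-E\|\theta\|^2r^2/2}\geq e^{-r^2/2\kappa^2}.$$
Equality throughout forces $\theta=(1/\kappa,0,\ldots)$ a.s.

In both cases the rescaled logging has the law of the rescaled reference. Undoing the rescaling of the reference, on an enlarged probability space if necessary, completes the proof.
\cq

\section{Study of $F^{\natural}$}\label{studyFnat}

\subsection{Convergence of the paths}

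Let $v'_1,v'_2,\ldots$ be independent uniform points of $\R/\Z$, independent of $B$. Then the $v_k=v'_k-\rho\bmod1$ are independent uniform times, independent of $(X,(u_i))$. Let $\Pi^{\natural}(t)$ be the partition of $\N$ in which $k\neq l$ are equivalent when $v_k$ and $v_l$ lie in the same excursion interval at time $t$. For $v_k<v_l$, this means that
$$\Delta_t(v_k,v_l):=\inf_{[v_k,v_l]}X^{(t)}-\un X^{(t)}_{v_k}>0.$$
As $t$ grows, $Z^{(t)}$ increases by a non-decreasing function of $s$, and it is right-continuous in $t$ for the uniform norm. So $\Delta_t$ is non-increasing and right-continuous in $t$. The set of times $t$ at which $\Delta_t>0$ is therefore an interval $[0,\zeta^{\natural}(v_k,v_l))$. In the same way, $x\sim_ty$ if and only if $t<\zeta(x,y)$, where $\zeta(x,y)$ is the time of the first cut on $[[x,y]]$.

\begin{lmm}\label{pathlim}
For fixed $t$, almost surely $\Delta_t(v_k,v_l)\neq0$ whenever $v_k<v_l$. The queues $Q_N$ can be coupled with $B$ so that, for any finite set of times $t\leq t_0$, almost surely
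$$u_i^N\to u_i,\qquad v_k^N\to v_k,\qquad\un X^{N,(t)}_{v^N_k}\to\un X^{(t)}_{v_k}$$
for all $i$ and $k$, and $\Pi^N_n(t)=\Pi^{\natural}_n(t)$ for each $n$ and all large $N$.
\end{lmm}

\proof
For $0\leq s\leq1$, let
$$Y_s=B_s-h(t)s-\sum_{i:\tau_i\leq t}\theta_i\ind_{\{U_i\leq s\}},$$
and extend it to $\R$ by $Y_{s+1}=Y_s-z_t$. Then $X^{(t)}_s=Y_{\rho+s}-Y_{\rho}$. Since $\rho$ minimizes $B$ and $B-Y$ is non-decreasing, we have $Y_s\geq Y_{\rho}$ for all $s\leq\rho$. So, with $a=\rho+v_k$ and $b=\rho+v_l$,
\begin{equation}\label{cyclic}
\Delta_t(v_k,v_l)=\inf_{[a,b]}Y-\inf_{[b-1,a]}Y,\qquad\un X^{(t)}_{v_k}=\inf_{[a-1,a]}Y-Y_{\rho}.
\end{equation}
Modulo $1$, the points $a$ and $b$ are $v'_k$ and $v'_l$. By cyclic invariance, the increments of $Y$ on $[v'_l-1,v'_l]$ are those of a bridge with drift as in Sect.~\ref{bridges}, with parameter $(\theta_0,(\theta_i)_{\tau_i>t})$. This process has a unique minimizer, which a.s.\ differs from the independent point $v'_k$. Hence $\Delta_t(v_k,v_l)\neq0$.

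In $Q_N$, use the same $U_i$ for the jobs of type (a), and take $v^N_k=v'_k-\rho^N\bmod1$. Apply Donsker's theorem to the jobs of type (b), the Glivenko--Cantelli theorem to those of type (c), and Skorokhod's representation theorem. We may then assume that the bridges $B^N$ and the analogous processes $Y^N$ converge uniformly on compact sets to $B$ and $Y$. As the minimizer of $B$ is unique, $\rho^N\to\rho$ in $\R/\Z$. Since $\rho$ differs from all the $U_i$ and $v'_k$, the times $u_i^N$ and $v_k^N$ converge.

Formulas (\ref{cyclic}) hold for $Q_N$, with $Y^N_{\rho^N-}$ in place of $Y_{\rho}$, and $Y$ is continuous at $\rho$. So both quantities in (\ref{cyclic}) converge. By Lemma \ref{marked}(i), the indices $k$ and $l$ are equivalent in $\Pi^N(t)$ if and only if $\Delta^N_t(v^N_k,v^N_l)>0$. The limit is non-zero, so the partitions eventually agree.
\cq

\subsection{Proof of Theorem \ref{T2}}

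By Lemmas \ref{approx} and \ref{pathlim}, the processes $\Pi$ and $\Pi^{\natural}$ have the same finite-dimensional distributions, since both are limits of the $\Pi^N$. Taking the frequencies of the blocks gives (i).

Now suppose that $z_{\infty}=\infty$. We claim that the two families
\begin{equation}\label{families}
\big(\zeta(V_k,V_l),\ind_{\{V_k\prec V_l\}},\ind_{\{V_k\prec b_i\}}\big)_{k\neq l,\,i}\quad\mbox{and}\quad\big(\zeta^{\natural}(v_k,v_l),\ind_{\{v_k<v_l\}},\ind_{\{v_k<u_i\}}\big)_{k\neq l,\,i}
\end{equation}
have the same law, where $\zeta^{\natural}$ is extended by symmetry. Restrict the indices to be at most $n$. With probability tending to $1$ as $t_0\to\infty$, each of the open paths between the points concerned is cut by time $t_0$. On this event, use the coupling of Lemma \ref{approx}.

By Lemma \ref{marked}(ii), $v^N_k<v^N_l$ if and only if $V_k\prec V_l$. If $x_k$ descends from job $i$, then $u_i^N<v_k^N$ and $b_i\prec V_k$. Otherwise, apply Lemma \ref{marked}(ii) to $x_k$ and the parent of $i$, which is being served when $i$ arrives. This shows that $v^N_k<u^N_i$ if and only if $V_k\prec b_i$. On the other hand, by Lemma \ref{pathlim}, these comparisons converge to those of the $v_k$ and $u_i$. Both convergences hold jointly with that of the partitions at finitely many times. Letting $N\to\infty$ and then $t_0\to\infty$ proves the claim, because the separation times are determined by the partitions at rational times.

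On an enlarged probability space, we may thus construct $(X,(u_i),(v_k))$ so that the two families in (\ref{families}) are equal. The law of large numbers gives
$$\varphi(V_k)=\lim_{n\to\infty}\frac1n\#\{l\leq n:v_l<v_k\}=v_k,$$
and in the same way $\varphi(b_i)=u_i$. Passing to the limit in the empirical measures, we see that $\varphi$ maps $\mu$ to Lebesgue measure. At each integer time, it maps the restriction of $\mu$ to each fragment to Lebesgue measure on the corresponding excursion interval.

It remains to express $X$ in terms of the tree. If $\theta_0=0$, the formula in the theorem is the series defining $B$, rotated at $\rho$. In general, fix an integer $t$ with $z_t>0$. By Lemma \ref{marked}(iii) and Lemma \ref{pathlim}, given $\Pi^{\natural}(t)$, the values of $-\un X^{(t)}/z_t$ on the infinitely many excursion intervals are uniform up to rotation. Listed by decreasing length of the intervals, these values are therefore a.s.\ equidistributed in $[0,1]$.

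Let $M_{\delta}(t,s)$ be the number of fragments at time $t$ that have mass larger than $\delta$ and whose interval lies in $[0,s]$. Since $-\un X^{(t)}$ is non-decreasing, equidistribution gives $M_{\delta}(t,s)/M_{\delta}(t,1)\to-\un X^{(t)}_s/z_t$ as $\delta\downarrow0$. At an endpoint $s>0$ of an excursion interval, $X^{(t)}_{s-}=\un X^{(t)}_s$. So at such a point,
\begin{equation}\label{recover}
X_{s-}=h(t)s+\sum_{i:\tau_i\leq t}\theta_i\ind_{\{\varphi(b_i)<s\}}-z_t\lim_{\delta\downarrow0}\frac{M_{\delta}(t,s)}{M_{\delta}(t,1)}.
\end{equation}
Any two of the $v_k$ are eventually separated, so these endpoints become dense as $t\to\infty$. Thus (\ref{recover}) determines $X$ as a measurable function of the tree, its cuts and its labels.

Given these data, $(V_1,V_2)$ has law $\mu\otimes\mu$. So the equality of the families (\ref{families}) shows that, almost surely, $\zeta(x,y)=\zeta^{\natural}(\varphi(x),\varphi(y))$ for $\mu\otimes\mu$-a.e.\ $(x,y)$. On this event, for every $t$, the relation $x\sim_ty$ agrees almost everywhere with the relation that $\varphi(x)$ and $\varphi(y)$ lie in the same excursion interval. Their classes of positive mass then agree up to null sets, which proves (ii).
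\cq

\rem
The law of $X$ does not depend on the schedule. For a random blind logging with $z_{\infty}=\infty$, the excursion built from the cut tree is therefore independent of the schedule given $\theta$. In case (S), it is a normalized stable excursion whose jumps are deleted at independent exponential times, at rates proportional to their sizes, exactly as in \cite{M05}.

\end{document}
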